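\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,algoruled,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\Fill}{\textnormal{\textsc{Fill}}}

\title{A Round-Robin Greedy Algorithm for\\ Monotone Submodular Multiple Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the monotone submodular multiple knapsack problem, weighted items are packed into bins of arbitrary capacities so as to maximize a monotone submodular function of the packed items. Fairstein, Kulik, Naor, Raz and Shachnai proved that the problem has a randomized $(1-e^{-1}-\eps)$-approximation, and Sun, Zhang and Zhang later gave a deterministic one. Both proofs first rearrange the bins into blocks of equal capacity and exponentially growing size.

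We give a short, self-contained proof of the deterministic result that needs no such rearrangement. The algorithm guesses a constant number of items and splits the space left in their bins into equal parts. It sorts the other bins by capacity and fills them greedily in round-robin order. The analysis consists of two elementary lemmas and a one-line recurrence.
\end{abstract}

\section{Introduction}

Submodular functions model diminishing returns, and maximizing them under packing constraints is a basic task in combinatorial optimization. A function $f:2^I\to\mathbb{R}_{\geq 0}$ is \emph{submodular} if $f(X\cup\{i\})-f(X)\geq f(Y\cup\{i\})-f(Y)$ whenever $X\subseteq Y\subseteq I$ and $i\in I\setminus Y$. It is \emph{monotone} if $X\subseteq Y$ implies $f(X)\leq f(Y)$.

For a monotone submodular objective, greedy algorithms attain the ratio $1-e^{-1}$ under a cardinality constraint~\cite{NWF78} and, with partial enumeration, under a knapsack constraint~\cite{KMN99,Sv04}. Already for a cardinality constraint, no better constant is possible with polynomially many oracle queries~\cite{NW78}, or for coverage functions unless $\mathrm{P}=\mathrm{NP}$~\cite{Fe98}. For a linear objective and any number of knapsacks, Chekuri and Khanna~\cite{CK05} gave a polynomial time approximation scheme.

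\subsection{Our Results}

The \emph{submodular multiple knapsack problem} (SMKP) generalizes both settings. An instance has a set $I$ of $n$ items with weights $w_i\geq 0$, a set $B$ of $m\geq 1$ bins with capacities $W_b\geq 0$, and a monotone submodular function $f:2^I\to\mathbb{R}_{\geq 0}$ given by a value oracle. The number of bins is part of the input. Write $w(S)=\sum_{i\in S}w_i$. A tuple $(S_b)_{b\in B}$ of sets of items is a \emph{feasible solution} if $w(S_b)\leq W_b$ for all $b$. Its \emph{value} is $f(\bigcup_b S_b)$, and $\OPT$ denotes the largest such value. Deleting repeated items makes the sets disjoint without changing the value.

We give a new proof of the following theorem.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, SMKP has a deterministic polynomial time $(1-e^{-1}-\eps)$-approximation algorithm.
\end{theorem}

The ratio is due to Fairstein, Kulik, Naor, Raz and Shachnai~\cite{FKNRS}, whose algorithm is randomized. They first \emph{level} the instance, that is, they round the capacities down so that the bins form blocks of equal capacity and exponentially growing size. An argument that evicts, shuffles and shifts the contents of blocks bounds the loss. They then run a continuous greedy algorithm over configurations and round its output using concentration bounds. Fairstein, Kulik and Shachnai~\cite{FKS} combine leveling with fractional grouping to handle more general problems.

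The closest work to ours, and the simplest earlier proof we know, is by Sun, Zhang and Zhang~\cite{SZZ}, who obtained the first deterministic algorithm with this ratio. They import the leveling lemma of~\cite{FKNRS}. On large blocks they run an algorithm for identical bins, which overfills bins, repacks the excess into reserved bins, and is analyzed in three cases. Blocks of one bin are packed by a separate rule, after the items are filtered by value and by weight.

Our contribution is a shorter proof. It has no leveling, relaxation or randomness. It also has no overfilled or reserved bins and no filtering of the instance, and one subroutine packs all the bins. No external result is used.

\subsection{Tools and Techniques}

The algorithm works in $N=\lceil 6/\eps\rceil$ rounds. If each round closes about a $1/N$ fraction of the gap to $\OPT$, then the final gap is about $e^{-1}\cdot\OPT$. To get this progress, we make sure that $N$ copies of the space used in a round could hold almost all of an optimal solution.

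Our main observation is that sorting nearly achieves this by itself. Number the bins by non-increasing capacity, and give round $t$ the bins $t,t+N,t+2N,\ldots$. Bin $j$ can hold the optimal contents of any one of the bins $j,\ldots,j+N-1$. Hence $N$ copies of the bins of round $t$ can hold the optimal contents of all bins from $t$ onward. At most the first $N-1$ bins are missed, and this is harmless unless one of them is very valuable. Only a constant number of bins can be very valuable. We take them out of the list, guess their best items, and split their remaining space equally among the rounds.

It remains to fill one bin, or one part of a bin, with about a $1/N$ fraction of the value that $N$ copies of it could hold. For this it suffices to try all unions of fewer than $N$ items with a prefix of one greedy order.

Several ingredients come from earlier work. Packing in rounds, with a few bins filled a fraction at a time, is the scheme of~\cite{SZZ}, who credit~\cite{BV14} for the inspiration. Enumerating the large items of a bin and choosing its small items greedily also appears in~\cite{SZZ}. The initial guess is a form of the partial enumeration of~\cite{KMN99,Sv04,FKNRS}. Comparing a bin with the contents of smaller bins is the shifting idea behind linear grouping~\cite{VL81} and leveling. Augmenting every prefix of a greedy order, by a single item, is the \textsc{Greedy+Max} algorithm of~\cite{YZA20}. The new parts are the round-robin schedule, which makes equal capacities unnecessary (Lemma~\ref{lem:cover}), and a guarantee for one bin that never exceeds its capacity (Lemma~\ref{lem:fill}).

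\section{Preliminaries}\label{sec:prelim}

For a monotone submodular $f$, let $f_X(S)=f(X\cup S)-f(X)$. We use two standard facts:
\begin{align}
f_X(S)&\geq f_Y(S) &&\text{for all $X\subseteq Y$ and all $S$,}\label{eq:dim}\\
f_X(S\cup T)&\leq f_X(S)+f_X(T) &&\text{for all $X,S,T$.}\label{eq:sub}
\end{align}
The first follows by adding the items of $S$ one at a time. The second follows from the first, since $f_X(S\cup T)=f_X(S)+f_{X\cup S}(T)$. The function $f_X$ is again monotone and submodular, and $f_X(\emptyset)=0$.

We may assume that $f(\emptyset)=0$ and that all weights are positive. Indeed, let $Z$ be the set of items of weight zero. Put $Z$ in any bin and solve the instance with items $I\setminus Z$ and objective $f_Z$. Both the optimum and the value of our solution then increase by $f(Z)\geq 0$ when $Z$ is restored, so the ratio is preserved.

Throughout, $N\geq 2$ is a fixed integer. For $c\geq 0$, we call a set of items \emph{$c$-coverable} if it is a union of $N$ sets, possibly empty, each of weight at most $c$.

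\section{The Approximation Algorithm}

The algorithm tries every small partial solution. For each one, it divides the unused space into \emph{slots}. A slot belongs to one bin, has a capacity, and is assigned to one of the rounds $1,\ldots,N$.

\begin{definition}\label{def:slots}
A \emph{seed} is a feasible solution $(A_b)_{b\in B}$ with $\sum_b|A_b|\leq N^4$. A bin $b$ is \emph{seeded} if $A_b\neq\emptyset$ and \emph{free} otherwise. The slots of the seed are as follows.
\begin{enumerate}
\item A seeded bin $b$ has $N$ slots of capacity $(W_b-w(A_b))/N$, one in each round.
\item Let $b_1,\ldots,b_k$ be the free bins in order of non-increasing capacity, with ties broken by a fixed rule. Bin $b_j$ has one slot, of capacity $W_{b_j}$, in the round $t$ with $t\equiv j\pmod N$.
\end{enumerate}
We write $c_s$ for the capacity of slot $s$, and $\mS_t$ for the set of slots in round $t$.
\end{definition}

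The first lemma says that, for the right seed, every round can compete with almost all of the optimum. It is proved in Section~\ref{sec:cover}.

\begin{lemma}\label{lem:cover}
There are a seed $(A_b)_{b\in B}$ and a set $R\subseteq I$ with $f(R)\geq(1-\frac2N)\OPT$ such that the following holds. For every round $t$, one can choose a $c_s$-coverable set $Q_s$ for each $s\in\mS_t$ so that
\[
R\subseteq\bigcup_{b\in B}A_b\;\cup\bigcup_{s\in\mS_t}Q_s .
\]
\end{lemma}

The second lemma fills one slot. It is proved in Section~\ref{sec:fill}.

\begin{lemma}\label{lem:fill}
Let $g:2^I\to\mathbb{R}_{\geq0}$ be monotone and submodular with $g(\emptyset)=0$, and let $c\geq 0$. The deterministic procedure $\Fill(g,c)$ (Algorithm~\ref{alg:fill}) returns in polynomial time a set $S$ such that $w(S)\leq c$ and
\[
g(S)\geq\frac{g(Q)}{N+3}\qquad\text{for every $c$-coverable set $Q$.}
\]
\end{lemma}

Algorithm~\ref{alg:main} applies $\Fill$ to the slots, round by round.

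\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{An SMKP instance and an integer $N\geq2$.}
\ForEach{seed $(A_b)_{b\in B}$}{
  Form the slots of the seed, and set $S_b\leftarrow A_b$ for all $b\in B$.\;
  \For{$t=1,\ldots,N$}{
    \ForEach{slot $s\in\mS_t$}{
      Let $X=\bigcup_{b\in B}S_b$.\;
      Add the items of $\Fill(f_X,c_s)$ to $S_b$, where $b$ is the bin of $s$.\;
    }
  }
  Record the solution $(S_b)_{b\in B}$.\;
}
Return a recorded solution of largest value.\;
\caption{Round-Robin Greedy}\label{alg:main}
\end{algorithm}

\begin{lemma}\label{lem:approx}
The output of Algorithm~\ref{alg:main} has value at least $(1-e^{-1}-\frac6N)\OPT$.
\end{lemma}

\begin{proof}
Take the seed and the set $R$ from Lemma~\ref{lem:cover}, and consider the iteration for this seed. Let $X_0=\bigcup_bA_b$, and let $X_t$ be the set of all items packed by the end of round $t$.

Fix a round $t$ and its sets $Q_s$. When slot $s\in\mS_t$ is filled, the current set $X$ is contained in $X_t$. By Lemma~\ref{lem:fill} and~\eqref{eq:dim}, filling $s$ raises the value by at least $f_X(Q_s)/(N+3)\geq f_{X_t}(Q_s)/(N+3)$. Sum over the slots, and use~\eqref{eq:sub} and $R\subseteq X_t\cup\bigcup_{s\in\mS_t}Q_s$:
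\[
(N+3)\bigl(f(X_t)-f(X_{t-1})\bigr)\geq\sum_{s\in\mS_t}f_{X_t}(Q_s)\geq f_{X_t}\Bigl(\bigcup_{s\in\mS_t}Q_s\Bigr)\geq f(R)-f(X_t).
\]
Equivalently,
\[
f(R)-f(X_t)\leq\Bigl(1-\frac1{N+4}\Bigr)\bigl(f(R)-f(X_{t-1})\bigr).
\]
Let $\theta=(1-\frac1{N+4})^N$, so that $\theta\leq e^{-1+4/(N+4)}\leq e^{-1}+\frac4N$. Since $f(X_0)\geq0$, the recurrence gives $f(R)-f(X_N)\leq\theta f(R)$. Therefore
\[
f(X_N)\geq(1-\theta)\Bigl(1-\frac2N\Bigr)\OPT\geq\Bigl(1-e^{-1}-\frac6N\Bigr)\OPT.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:correct}
For fixed $N$, Algorithm~\ref{alg:main} runs in polynomial time and its output is feasible.
\end{lemma}

\begin{proof}
There are at most $(nm+1)^{N^4}$ seeds, and each leads to at most $Nm$ calls to $\Fill$. The capacities of the slots of a bin $b$ add up to $W_b-w(A_b)$. Each slot is filled once, within its capacity, so $w(S_b)\leq W_b$.
\end{proof}

Taking $N=\max\{2,\lceil6/\eps\rceil\}$ in Lemmas~\ref{lem:approx} and~\ref{lem:correct} proves Theorem~\ref{thm:main}.

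\subsection{Covering the Optimum in Every Round}\label{sec:cover}

We obtain $R$ from an optimal solution by discarding fewer than $N$ items from each seeded bin, and the contents of fewer than $N$ free bins.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $(O_b)_{b\in B}$ be an optimal solution with disjoint sets, and list the items of $O=\bigcup_bO_b$ in any order as $o_1,\ldots,o_q$. Give $o_j$ the \emph{profit} $p(o_j)=f_{\{o_1,\ldots,o_{j-1}\}}(\{o_j\})\geq0$, and extend $p$ additively to subsets of $O$. Then $p(O)=\OPT$, and by~\eqref{eq:dim} every $R\subseteq O$ satisfies
\begin{equation}\label{eq:profit}
f(R)=\sum_{o_j\in R}f_{R\cap\{o_1,\ldots,o_{j-1}\}}(\{o_j\})\geq p(R).
\end{equation}

\smallskip\noindent\textbf{The seed.}
Select the $N^2$ bins with the largest values of $p(O_b)$. For each selected bin $b$, let $A_b$ consist of the $N^2$ most profitable items of $O_b$. In both steps, take everything if there are fewer than $N^2$ to choose from. Set $A_b=\emptyset$ for the other bins. This is a seed, and
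\begin{align}
p(i)&\leq p(O_b)/N^2 &&\text{for every seeded bin $b$ and every $i\in O_b\setminus A_b$,}\label{eq:item}\\
p(O_b)&\leq \OPT/N^2 &&\text{for every free bin $b$.}\label{eq:bin}
\end{align}
Indeed, in~\eqref{eq:item} the set $A_b$ has $N^2$ items that are at least as profitable as $i$. In~\eqref{eq:bin}, either $O_b=\emptyset$, or $b$ was not selected and $N^2$ bins are at least as profitable as $b$.

\smallskip\noindent\textbf{Seeded bins.}
Let $b$ be seeded and let $c$ be the capacity of its slots, so that $w(O_b\setminus A_b)\leq Nc$. Lay the items of $O_b\setminus A_b$ end to end in $[0,Nc]$, each as an interval whose length is its weight. Discard every item that has one of the points $c,2c,\ldots,(N-1)c$ in its interior. Each remaining item lies in one of the $N$ segments of length $c$ between consecutive multiples of $c$. The remaining items thus form a $c$-coverable set, which we take as $Q_s$ for all $N$ slots $s$ of $b$.

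At most $N-1$ items are discarded from $b$, and by~\eqref{eq:item} their total profit is at most $p(O_b)/N$. The loss over all seeded bins is therefore at most $\OPT/N$.

\smallskip\noindent\textbf{Free bins.}
Let $b_1,\ldots,b_k$ be as in Definition~\ref{def:slots}, and write $O_{b_j}=\emptyset$ for $j>k$. Discard the items of $O_{b_1},\ldots,O_{b_{N-1}}$. By~\eqref{eq:bin}, this loses a profit of at most $\OPT/N$. For the slot $s$ of bin $b_j$, let
\[
Q_s=O_{b_j}\cup O_{b_{j+1}}\cup\dots\cup O_{b_{j+N-1}}.
\]
The capacities are non-increasing, so each of these $N$ sets has weight at most $W_{b_j}=c_s$. Hence $Q_s$ is $c_s$-coverable. Round $t$ contains the slots of $b_t,b_{t+N},b_{t+2N},\ldots$, and their sets $Q_s$ together contain $O_{b_j}$ for every $j\geq t$ (see Figure~\ref{fig:windows}). Since $t\leq N$, this includes every item of a free bin that was not discarded.

\smallskip
Let $R$ consist of the items of $O$ that were not discarded. For every round $t$, each item of $R$ lies in the seed or in some $Q_s$ with $s\in\mS_t$. By~\eqref{eq:profit}, $f(R)\geq p(R)\geq(1-\frac2N)\OPT$.
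\end{proof}

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l*{9}{c}}
 & $O_{b_1}$ & $O_{b_2}$ & $O_{b_3}$ & $O_{b_4}$ & $O_{b_5}$ & $O_{b_6}$ & $O_{b_7}$ & $O_{b_8}$ & $O_{b_9}$\\
\cline{2-10}
Round 1 & \multicolumn{3}{|c|}{$b_1$} & \multicolumn{3}{c|}{$b_4$} & \multicolumn{3}{c|}{$b_7$}\\
\cline{2-10}
Round 2 & & \multicolumn{3}{|c|}{$b_2$} & \multicolumn{3}{c|}{$b_5$} & \multicolumn{2}{c|}{$b_8$}\\
\cline{3-10}
Round 3 & & & \multicolumn{3}{|c|}{$b_3$} & \multicolumn{3}{c|}{$b_6$} & \multicolumn{1}{c|}{$b_9$}\\
\cline{4-10}
\end{tabular}
\caption{Nine free bins and $N=3$. The box of a bin spans the sets that make up $Q_s$ for its slot $s$. Every round covers $O_{b_3},\ldots,O_{b_9}$.}
\label{fig:windows}
\end{figure}

\subsection{Filling a Slot}\label{sec:fill}

Call an item $i$ \emph{small} if $w_i\leq c/N$. Its \emph{density} with respect to a set $U$ is $g_U(\{i\})/w_i$.

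\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A monotone submodular function $g$ and a capacity $c\geq0$.}
Order the small items greedily as $u_1,\ldots,u_r$. That is, with $U_j=\{u_1,\ldots,u_j\}$ and $U_0=\emptyset$, let $u_j$ be a small item outside $U_{j-1}$ of largest density with respect to $U_{j-1}$.\;
Call a set a \emph{candidate} if it has weight at most $c$ and equals $U_j\cup L$ for some $0\leq j\leq r$ and some $L\subseteq I$ with $|L|<N$.\;
Return a candidate $S$ that maximizes $g(S)$.\;
\caption{$\Fill(g,c)$}\label{alg:fill}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:fill}]
The empty set is a candidate, and there are at most $(n+1)^N$ candidates. So the procedure returns a set $S$ of weight at most $c$ in polynomial time. Let $v=g(S)$.

For $0\leq x\leq c$, let $H_x$ be the longest prefix $U_j$ of weight at most $x$. Write $G=H_c=U_\ell$, so that $H_x\subseteq G$. Let $\rho$ be the density of $u_{\ell+1}$ with respect to $G$, or $\rho=0$ if $G$ contains all the small items. By the choice of $u_{\ell+1}$ and~\eqref{eq:sub},
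\begin{equation}\label{eq:upper}
g_G(P)\leq\rho\,w(P)\qquad\text{for every set $P$ of small items.}
\end{equation}
In the other direction,
\begin{equation}\label{eq:lower}
g(H_x)\geq\rho\,(x-c/N)\qquad\text{for all }0\leq x\leq c.
\end{equation}
This is clear if $\rho=0$. Otherwise, $u_{\ell+1}$ was available whenever an item of $H_x$ was chosen, and by~\eqref{eq:dim} its density was then at least $\rho$. Thus $g(H_x)\geq\rho\,w(H_x)$. Also $w(H_x)>x-c/N$, since the next item in the order is small and takes the weight above $x$. This proves~\eqref{eq:lower}. As $G$ is a candidate, the case $x=c$ gives $v\geq g(G)\geq\rho c/2$.

Now let $C$ be any set of weight at most $c$. Let $P$ be the set of its small items and let $L=C\setminus P$. Every item of $L$ weighs more than $c/N$, so $|L|<N$. Replacing $P$ by $H=H_{w(P)}$ does not increase the weight, so $H\cup L$ is a candidate. Using~\eqref{eq:lower} and~\eqref{eq:dim}, and then~\eqref{eq:upper}, \eqref{eq:sub} and $\rho c\leq2v$, we get
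\[
v\geq g(H)+g_H(L)\geq\rho\,w(P)-\frac{\rho c}{N}+g_G(L)\geq g_G(C)-\frac{2v}{N}.
\]
Finally, let $Q=C_1\cup\dots\cup C_N$, where each $C_j$ has weight at most $c$. By monotonicity and~\eqref{eq:sub},
\[
g(Q)\leq g(G)+\sum_{j=1}^Ng_G(C_j)\leq v+N\Bigl(v+\frac{2v}N\Bigr)=(N+3)\,v.\qedhere
\]
\end{proof}

\section{Discussion}

The proof relates different bins through one property only: a set that fits in a bin also fits in every larger bin. Earlier proofs use this property to create many bins of equal capacity. Here it is used directly, to compare each bin with the next few bins in sorted order. The property fails when weights depend on the bin, so the argument does not apply to the generalized assignment variant proposed in~\cite{FKNRS}. It also relies on monotonicity, and it does not recover the results of~\cite{FKS} for non-monotone objectives or additional constraints.

The running time is $(nm)^{O(\eps^{-4})}$, and it is dominated by the enumeration of seeds. Like the earlier algorithms, ours is therefore of theoretical interest. We do not address the question, raised in~\cite{FKNRS}, of attaining the ratio $1-e^{-1}$ exactly.

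\end{document}
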